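\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RP}{\mathbb R^+}
\newcommand{\Si}{\Sigma}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ME}{\mathcal E}
\newcommand{\MF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\MT}{\mathcal T}
\newcommand{\MO}{\mathcal O}
\newcommand{\nk}{\mathbf k}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

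\begin{document}
\title[Nahm pole solutions of sublinear growth]{Nahm pole solutions of the Kapustin--Witten equations on $S^1\times\Si\times\RP$ with sublinear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the solutions of the $\SU(n)$ Kapustin--Witten equations on $S^1\times\Si\times\RP$ which have a Nahm pole, possibly with knot singularities along circles $S^1\times\{p\}$, and a Higgs field of sublinear growth. The genus of $\Si$ is arbitrary and no limit at infinity is assumed. Up to a central holonomy, the solutions correspond to semistable Higgs bundles with a line subbundle and a weighted flag. Each converges to a flat connection, which may be reducible. The growth condition is sharp.
\end{abstract}
\maketitle

\section{Introduction}

Witten \cite{W} has proposed that the coefficients of the Jones polynomial count solutions $(A,\Phi)$ of the Kapustin--Witten (KW) equations \cite{KW} on $Y\times\RP$, where $Y$ is the $3$-manifold containing the knot. These solutions have a Nahm pole at the boundary $y=0$ and a further singularity along the knot. The analysis of this boundary condition is due to Mazzeo and Witten \cite{MW1,MW2}.

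A basic test case is $Y=S^1\times\Si$, with $\Si$ a closed Riemann surface of genus $g$ and knots $S^1\times\{p_i\}$. He and Mazzeo \cite{HM3} showed that solutions which converge to a flat connection as $y\to\infty$ are $S^1$-invariant, and hence solve the extended Bogomolny equations. They had proved in \cite{HM1,HM2}, as predicted by Gaiotto and Witten \cite{GW}, that solutions of these equations with \emph{irreducible} limit correspond to \emph{stable} Higgs bundles with a line subbundle. The resulting moduli spaces were studied by Dimakis \cite{Dim} and by Dimakis, Dinh and Xu \cite{DDX}, again for irreducible limits and $g>1$. Solutions with knots and a nonzero limit of the $S^1$ component of $\Phi$ (``real symmetry breaking'' \cite{GW}) were constructed by Sun \cite{Sun} for $\SU(2)$, with $\Si$ replaced by the plane. On a closed surface, knots with a reducible limit, and in particular knots in genus one, are left open in \cite{HM3}.

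In this paper we remove both the irreducibility and the convergence hypotheses. Fix knot data $D=\{(p_i,\nk_i)\}$, possibly empty, with $\nk_i=(k^i_1,\dots,k^i_{n-1})\in\ZZ_{\ge0}^{n-1}$. Let $\MM_D$ be the set of isomorphism classes of $\SU(n)$ solutions which satisfy the Nahm pole boundary condition with knot data $D$ (Definition \ref{def:NP}) and
\begin{equation}\label{sub}
\liminf_{y\to\infty}\ y^{-1}\|\Phi\|_{L^2(Y\times\{y\})}=0 .
\end{equation}
Let $\MT_D$ be the set of isomorphism classes of quadruples $(\ME,\vp,L,\MF)$, where
\begin{itemize}
\item $(\ME,\vp)$ is a \emph{semistable} $\SL(n,\CC)$ Higgs bundle on $\Si$;
\item $L\subset\ME$ is a line subbundle with data set $\mathfrak d(\ME,\vp,L)=D$ (see Section \ref{sec:data});
\item $\MF$ is a \emph{weighted flag}: a chain $0=\MF_0\subsetneq\MF_1\subsetneq\dots\subsetneq\MF_q=\ME$ of $\vp$-invariant subbundles of degree zero, with real weights $w_1<\dots<w_q$ such that $\sum w_m\rk(\MF_m/\MF_{m-1})=0$.
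\end{itemize}
The trivial flag $q=1$, $w_1=0$ is allowed, and is the only one if $(\ME,\vp)$ is stable. We write $\ZZ_n$ for the center of $\SU(n)$ and $\ell$ for the length of $S^1$.

\begin{theorem}\label{main}
Let $n\ge2$, and let $\Si$, its conformal metric and $D$ be arbitrary.
\begin{itemize}
\item[i)] Every solution in $\MM_D$ is covariantly constant along $S^1$, and $A$ has central holonomy $\zeta\in\ZZ_n$ in that direction.
\item[ii)] This holonomy and the holomorphic data of the solution give a bijection $\MM_D\cong\ZZ_n\times\MT_D$.
\item[iii)] The solution corresponding to $(\zeta,\ME,\vp,L,\MF)$ converges modulo gauge, as $y\to\infty$, to a flat $\SL(n,\CC)$ connection $\bigoplus_m\rho_m$. On $\Si$, $\rho_m$ corresponds to the direct sum of the Jordan--H\"older factors of $\MF_m/\MF_{m-1}$. Its holonomy around $S^1$ is the scalar $\zeta e^{-\ell w_m}$.
\item[iv)] Condition \eqref{sub} cannot be relaxed to $|\Phi|=O(y)$: for hyperbolic $\Si$ there are Nahm pole solutions for which $|\Phi|/y$ has a finite nonzero limit.
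\end{itemize}
\end{theorem}

Every solution with a flat limit satisfies \eqref{sub}, so all such solutions are classified. We do not fix a dreibein, so the $n^{2g+1}$ twists of a solution by flat $\ZZ_n$-bundles on $Y$ are all counted. Without knots the answer is as follows.

\begin{theorem}\label{noknot}
The set $\MM_\emptyset$ is
\begin{itemize}
\item[i)] empty if $g=0$;
\item[ii)] $n^3$ copies of the set of unordered $n$-tuples in $\RR^3$ with sum zero if $g=1$;
\item[iii)] $n^{2g+1}$ copies of the Hitchin section if $g>1$.
\end{itemize}
\end{theorem}

For the case with knots, put $d(D)=\sum_{i,j}jk^i_j$, and let $N(\nk)$ be the number of distinct permutations of the $n$-tuple $(0,k_1,k_1+k_2,\dots,k_1+\dots+k_{n-1})$.

\begin{theorem}\label{knot}
\begin{itemize}
\item[i)] If $g=0$ or $n\nmid d(D)$, then $\MM_D=\emptyset$.
\item[ii)] If $g=1$ and $n=2$, then $\MM_D\ne\emptyset$ if and only if either all weights are even, or the points $p_i$ can be divided into two sets of equal total weight.
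\item[iii)] If $g>1$ and $n\mid d(D)$, then $\MM_D\neq\emptyset$. For each smooth spectral curve unramified over the $p_i$, exactly $n^{2g+1}\prod_iN(\nk_i)$ solutions have a limit with that spectral curve.
\item[iv)] Let $n=2$. For every $g\ge1$ there are solutions with knots and reducible limit. For every $g>1$ there is a $D$ for which uncountably many solutions have the same irreducible limit.
\end{itemize}
\end{theorem}

\begin{remark}
These results correct three points in the arXiv version of \cite{HM3}. First, the uniqueness on $T^3$ in Theorem 1.1(ii) there requires $\Phi\to0$, and the vanishing of the limit of $\phi_1$ in Lemma 4.3(iii) there is not automatic. This is already shown by the classical solution $A=0$,
\[
\Phi=c\coth(cy)\,\mathfrak t_1dx_1+\frac{c}{\sinh(cy)}(\mathfrak t_2dx_2+\mathfrak t_3dx_3),\qquad[\mathfrak t_a,\mathfrak t_b]=\ep_{abc}\mathfrak t_c .
\]
Second, solutions with knots and strictly polystable limit were expected not to exist. Third, Corollary 1.3 there bounds the number of solutions with given limit by $n^{2g}$. Theorem \ref{knot}(iv) contradicts the last two statements.
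\end{remark}

The proof of Theorem \ref{main} has two parts. Sections 3 and 4 extend the Kobayashi--Hitchin correspondence of \cite{HM2} to semistable Higgs bundles with a weighted flag. This is analogous to the work of Kronheimer \cite{Kr} and Biquard \cite{Biq} on Nahm's equations. We use exhaustion by Dirichlet problems, as in \cite{Moc}, and do not rely on the existence theorem of \cite{HM2}. Section 5 turns the Weitzenb\"ock identity of \cite{MW2,HM3} into a differential inequality, which forces a solution that is not $S^1$-invariant to grow at least linearly.

\section{The Kapustin--Witten Equations and the Nahm Pole Boundary Conditions}

\subsection{The equations}
Give $M=S^1_{x_1}\times\Si\times\RP_y$ the product metric and the product orientation. Let $E$ be a Hermitian bundle of rank $n$ with trivialized determinant. The KW equations for an $\SU(n)$ connection $A$ and $\Phi\in\Omega^1(\mathfrak{su}(E))$ are
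\[
F_A-\Phi\wedge\Phi+\star d_A\Phi=0,\qquad d_A^\star\Phi=0 .
\]
Write $\Phi=\phi_1dx_1+\psi+\phi_ydy$, where $\psi$ has components $\phi_2,\phi_3$ in an orthonormal coframe of $\Si$. Throughout, $\|\cdot\|$ is the $L^2$ norm on the slice at height $y$, and $\Delta$ is the trace of the Hessian. Solutions satisfy the standard second order equation (see \cite{KW,Tau})
\begin{equation}\label{W}
\na^*\na\Phi_\mu-\sum_\nu[\Phi_\nu,[\Phi_\nu,\Phi_\mu]]+\mathrm{Ric}(\Phi)_\mu=0 .
\end{equation}

\begin{lemma}\label{convex}
Let $u$ be $\phi_1$ or $\phi_y$, and suppose $\liminf_{y\to\infty}\|u\|/y=0$. Then $\|u\|$ is nonincreasing, $u$ is bounded on $\{y\ge1\}$, and
$\int_1^\infty y\,(\|\na u\|^2+\|[\Phi,u]\|^2)\,dy<\infty$.
\end{lemma}
\begin{proof}
The Ricci term in \eqref{W} vanishes for these components, so $\frac12\Delta|u|^2=|\na u|^2+|[\Phi,u]|^2$. Thus $N=\|u\|^2$ satisfies $N''=2(\|\na u\|^2+\|[\Phi,u]\|^2)$ and $(N')^2\le2NN''$. It follows that $\sqrt N$ is convex, and then by hypothesis nonincreasing. The mean value inequality for the subharmonic function $|u|^2$ gives the pointwise bound. Finally, $\int_{1/2}^T(y-\frac12)N''dy\le N(\frac12)$, because $N'\le0\le N$.
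\end{proof}

Let $B_1$, $B_y$, $F_\Si$ be the restrictions to $\Si$ of $\iota_{\pa_1}F_A$, $\iota_{\pa_y}F_A$, $F_A$. From now on $*$, $d_A$, $d_A^*$ denote operators along $\Si$. When $\phi_y=0$, the KW equations read
\begin{equation}\label{comp}
\begin{gathered}
\na_y\phi_1=*(F_\Si-\psi\wedge\psi),\qquad \na_y\psi=*B_1-*[\phi_1,\psi],\\
F_{y1}=*d_A\psi,\qquad B_y=*(\na_1\psi-d_A\phi_1),\qquad d_A^*\psi=\na_1\phi_1 .
\end{gathered}
\end{equation}

\subsection{The model solutions}
We recall the models of Witten \cite{W} and Mikhaylov \cite{Mik}. Given $\nk$, define $\mu_1>\dots>\mu_n$ by $\sum\mu_j=0$ and $\mu_j-\mu_{j+1}=2(k_j+1)$. On $\CC_z\times\RP$ put $r=|z|$, $R=\sqrt{r^2+y^2}$ and $\sinh\sigma=y/r$. Set
\[
T_j(\sigma)=\sum_{|I|=j}\frac{\exp(\sigma\sum_{i\in I}\mu_i)}{\prod_{i\in I,\,l\notin I}(\mu_i-\mu_l)},\qquad
\tau_j=r^{\mu_1+\dots+\mu_j}T_j(\sigma),\qquad h_j=\frac{\tau_j}{\tau_{j-1}},
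\]
where $I\subset\{1,\dots,n\}$; thus $\tau_0=\tau_n=1$. By the Cauchy--Binet formula, $T_j$ is $(-1)^{j(j-1)/2}$ times the Hankel determinant $\det(T_1^{(a+b)})_{0\le a,b<j}$. Jacobi's identity then gives $(\log T_j)''=-T_{j-1}T_{j+1}/T_j^2$. Since $\Delta\sigma=0$ and $|d\sigma|=1/r$,
\begin{equation}\label{toda}
\Delta\log\tau_j=-r^{2k_j}h_{j+1}/h_j .
\end{equation}
By the Duistermaat--Heckman formula, $T_j$ is a positive multiple of $\sigma^{j(n-j)}\int e^{\sigma\tr(\mu\Pi)}d\Pi$, where $\mu=\diag(\mu_i)$ and $\Pi$ ranges over orthogonal projections of rank $j$. Also, $\tau_j$ is $(R+y)^{\mu_1+\dots+\mu_j}$ times a polynomial in $e^{-2\sigma}=(R-y)/(R+y)$ with positive constant term. Hence there are smooth positive functions $G_j$ on $[0,1]$ with
\begin{equation}\label{model}
\begin{gathered}
h_j=y^{n+1-2j}R^{\mu_j-(n+1-2j)}G_j(y/R),\qquad h_j/h_{j+1}\asymp y^2R^{2k_j},\\
\lim_{y\to0}y^2r^{2k_j}h_{j+1}/h_j=j(n-j)\quad(r>0).
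\end{gathered}
\end{equation}
For $\nk=0$ the $h_j$ are constant multiples of $y^{n+1-2j}$.

For each $p\in\Si$ fix a holomorphic coordinate $z$ centered at $p$ in which the metric is $\lambda^2|dz|^2$ with $\lambda(0)=1$. Take $\nk=\nk_i$ if $p=p_i$, and $\nk=0$ otherwise. Put
\[
H_p=\diag(\lambda^{2j-n-1}h_j),\qquad \vp_p=\tfrac12\sum_jz^{k_j}E_{j+1,j}\,dz,\qquad \tilde\vp_p=H_p^{1/2}\vp_pH_p^{-1/2}.
\]
The model fields $(A^p,\Phi^p)$ are given by
\[
A^p=\tfrac12(\pa-\bar\pa)\log H_p,\qquad i\phi_1^p=\tfrac12\pa_y\log H_p,\qquad i\psi^p=\tilde\vp_p+\tilde\vp_p^*,\qquad\phi^p_y=0 .
\]
For $\nk=0$ this is the principal Nahm pole with the Levi-Civita connection.

\subsection{The boundary condition}
Call a pair $(A,\Phi)$ \emph{invariant} if $\iota_{\pa_1}F_A=0$, $\na_1\Phi=0$ and $\phi_y=0$.

\begin{definition}\label{def:NP}
A pair $(A,\Phi)$ satisfies the \textbf{Nahm pole boundary condition with knot data $D$} if the following hold.
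\begin{itemize}
\item[(N1)] Near each boundary point $(x_1,p,0)$ there are a gauge and an $\ep\in(0,1)$ for which $(A,\Phi)-(A^p,\Phi^p)$ is $O(y^{-1+\ep})$, as are its derivatives with respect to $y\na$.
\item[(N2)] Near $y=0$ we can write $(A,\Phi)=(A^0+a,\Phi^0+b)$, where $(A^0,\Phi^0)$ is invariant and $\|a\|+\|b\|+\|\na_1^0a\|\to0$ as $y\to0$.
\end{itemize}
\end{definition}

\begin{remark}
Condition (N1) is the usual one. Condition (N2) is a weak form of the boundary regularity stated and used in \cite[Theorem 2.4]{HM3}, which gives $|a|+|b|+|\na^0_1a|\le CR^{-\ep}(y/R)^{1-\ep}$. That regularity is proved in \cite{MW1} for all $n$ without knots, and in \cite{MW2} for $n=2$ with knots. Since \cite{MW2} does not treat higher rank, we make (N2) part of the definition. It is used only in Section 5, and it holds trivially for invariant pairs.
\end{remark}

\section{The Extended Bogomolny Equations}

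\subsection{Hermitian structure}
An invariant solution restricts on $\{x_1=0\}$ to a solution $(A,\psi,\phi_1)$ of the \emph{extended Bogomolny equations} on $\Si\times\RP$. These are \eqref{comp} with $B_1$, $F_{y1}$, $\na_1\psi$ and $\na_1\phi_1$ set to zero. Put $\xi=i\phi_1$, and write $i\psi=\vp+\vp^*$ with $\vp$ of type $(1,0)$.

As observed in \cite{W,GW}, all equations but the first say that $\bar\pa_A$, $\vp$ and $\na_y-\xi$ commute. Parallel transport by $\na_y-\xi$ therefore identifies all slices with one Higgs bundle $(\ME,\vp)$. The Hermitian metric becomes a family $H(y)$ of metrics on $\ME$, with $\xi=\frac12H^{-1}\pa_yH$, and the first equation becomes
\begin{equation}\label{Omega}
\Omega(H):=i*(F_H+[\vp,\vp^{*_H}])-\tfrac12\pa_y(H^{-1}\pa_yH)=0 .
\end{equation}
Conversely, any family $H(y)$ determines fields $(A,\psi,\phi_1)$, which solve the equations exactly when $\Omega(H)=0$. All metrics on $\ME$ will have determinant one. We write $|\cdot|_y$ for the norm of $H(y)$, and set
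\[
\delta(H,H')=\log\big(\tfrac1n\tr H^{-1}H'\big)\ge0 .
\]
If $H'=He^s$, then $|s|\le C(\sqrt\delta+\delta)$.

Equation \eqref{Omega} is the Hermitian--Einstein equation for circle-invariant metrics on the pullback of $(\ME,\vp)$ to the K\"ahler surface $\Si\times(\RP\times S^1)$. We use three standard facts about it.
\begin{itemize}
\item[(F1)] $\Delta\delta(H,H')\ge-C(|\Omega(H)|_H+|\Omega(H')|_{H'})$ \cite[Lemma 3.1]{S88}.
\item[(F2)] On $\Si\times[y_0,y_1]$, equation \eqref{Omega} has a unique smooth solution with given smooth boundary values. See \cite{Don}, and \cite[Theorem 5.1]{ZZZ} for Higgs bundles. Circle invariance follows from uniqueness, and $\det H=1$ from the harmonicity of $\log\det H$.
\item[(F3)] Suppose that the Riemannian metric and the fields of $H_0$ are bounded in $C^\infty$ on a ball, that $\Omega(H_0e^s)=0$, and that $|s|\le C$. Then $s$ is bounded in $C^\infty$ on smaller balls, in terms of the given bounds. This is the interior estimate of Bando and Siu \cite{BS}, see also \cite[Appendix C]{JW}, followed by elliptic bootstrapping.
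\end{itemize}

\subsection{Higgs bundles and data sets}\label{sec:data}
An $\SL(n,\CC)$ Higgs bundle has trivialized determinant and $\tr\vp=0$. It is semistable if no $\vp$-invariant subbundle has positive degree. A degree zero Higgs bundle admits a solution of Hitchin's equation $F_H+[\vp,\vp^{*_H}]=0$ if and only if it is polystable, and the solution is unique up to automorphisms \cite{Hit87,S88}. Morphisms between Higgs bundles with such metrics are parallel and commute with $\vp^*$ \cite[Lemma 1.2]{S92}.

Let $K$ be the canonical bundle of $\Si$. For a local generator $s$ of a line subbundle $L\subset\ME$, put $f_j=s\wedge\vp s\wedge\dots\wedge\vp^{j-1}s$. We call $L$ \emph{cyclic} if $f_n\not\equiv0$. In that case $s,\dots,\vp^{j-1}s$ generically span a subbundle $V_j$ of rank $j$. Writing $L_j=V_j/V_{j-1}$, the Higgs field induces nonzero maps $\alpha_j:L_j\to L_{j+1}\otimes K$. Following \cite{HM2}, we write $\mathfrak d(\ME,\vp,L)=D$ if $L$ is cyclic and $\alpha_j$ has divisor $\sum_ik^i_jp_i$ for each $j$. Note that
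\begin{equation}\label{ord}
\mathrm{ord}_{p_i}f_j=\sum_{m<j}(j-m)k_m^i .
\end{equation}

\begin{theorem}\label{KH}
Isomorphism classes of solutions of the extended Bogomolny equations which satisfy (N1) and $\liminf_{y\to\infty}\|\phi_1\|/y=0$ are in bijection with $\MT_D$. The line $L$ consists of the vectors whose norm decays fastest as $y\to0$, and
\[
\MF_m=\{v:\ \limsup_{y\to\infty}y^{-1}\log|v|_y\le w_m\}.
\]
Each such solution has $\Phi$ bounded on $\{y\ge1\}$. Its translates in $y$ converge, smoothly on compact sets modulo gauge, to a direct sum of $y$-independent solutions. The $m$th summand solves Hitchin's equation on the sum of the Jordan--H\"older factors of $\MF_m/\MF_{m-1}$, and has $\xi=w_m$.
\end{theorem}

\section{The Kobayashi--Hitchin Correspondence}

This section proves Theorem \ref{KH}. For a smooth subbundle $S\subset\ME$, let $\bar\pa S$ denote the $\mathrm{Hom}(S,\ME/S)$-valued $(0,1)$-form induced by $\bar\pa$. We use the following observation twice.

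\begin{lemma}\label{hol}
If $S_t\to S$ and $\bar\pa S_t\to0$, both uniformly with respect to a fixed metric, then $S$ is holomorphic.
\end{lemma}
\begin{proof}
In a local holomorphic frame the $S_t$ are graphs of matrix functions $f_t\to f$ with $\bar\pa f_t\to0$. So $\bar\pa f=0$ as a distribution.
\end{proof}

\subsection{The data at $y=0$}

\begin{proposition}\label{zero}
If a solution $H$ satisfies (N1), the vectors of fastest decay form a holomorphic line subbundle $L$ with $\mathfrak d(\ME,\vp,L)=D$. If $H'$ is a second such solution with the same $(\ME,\vp,L)$, then $\delta(H,H')\to0$ uniformly as $y\to0$.
\end{proposition}
\begin{proof}
Work near $p$ in the gauge of (N1). Parallel transport is given by $\pa_yv=(\frac12\pa_y\log H_p+\mathcal R)v$, with $\mathcal R=O(y^{-1+\ep})$. As in Levinson's theorem, we seek a fundamental matrix $UH_p^{1/2}$. Put $g_{ij}=((H_p)_{ii}/(H_p)_{jj})^{1/2}$. It suffices to solve
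\[
U_{ij}(y)=\delta_{ij}+\int_{y_{ij}}^y\frac{g_{ij}(y)}{g_{ij}(t)}(\mathcal RU)_{ij}(t)\,dt,
\]
where $y_{ij}=0$ for $i\ge j$ and $y_{ij}=y_0$ for $i<j$. By \eqref{model}, the kernel is at most $C$ in the first case and at most $Cy/t$ in the second, uniformly in $z$. For small $y_0$ the right side is a contraction in the sup norm. We obtain a solution $U=1+O(y^\ep)$, continuous in $z$.

The columns $v_1,\dots,v_n$ of $UH_p^{1/2}$ form a continuous frame of $\ME$. Its determinant is independent of $y$, hence equal to one. Since $|v_j|_y^2\asymp h_j$, the flag $V_j=\langle v_1,\dots,v_j\rangle$ is the filtration by rate of decay. It is therefore globally defined.

To see that $V_j$ is holomorphic, let $S_t\subset\ME$ be spanned by the first $j$ vectors of the unitary gauge at height $t$. In the frame $(v_i)$, $S_t$ is the graph over $V_j$ of a matrix of size $O(t^{1+\ep})$. With respect to a fixed metric, unit vectors of $S_t$ have $|\cdot|_t\le Ch_j^{1/2}$, and unit covectors annihilating $S_t$ have $|\cdot|_t\le Ch_{j+1}^{-1/2}$. Since $A^p$ is diagonal, $|\bar\pa S_t|_t=O(t^{-1+\ep})$. So in the fixed metric,
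\[
|\bar\pa S_t|\le C(h_j/h_{j+1})^{1/2}t^{-1+\ep}\le Ct^\ep,
\]
and Lemma \ref{hol} applies.

The matrix of $\vp$ in the frame $(v_i)$ does not depend on $y$, and equals
\[
H_p^{-1/2}U^{-1}\big(\tilde\vp_p+O(y^{-1+\ep})\big)UH_p^{1/2}.
\]
For $i>j$ its $(i,j)$ entry is $(\vp_p)_{ij}+g_{ji}O(y^{-1+\ep})=(\vp_p)_{ij}+O(y^\ep)$. Letting $y\to0$, we find that $\vp V_j\subset V_{j+1}\otimes K$ and that $\alpha_j=\frac12z^{k_j}dz$ in this frame. So $L=V_1$ has data set $D$, and $(V_j)$ is its flag.

For a second solution, the corresponding frame is $v'=v\gamma$, where $\gamma$ is continuous, upper triangular and of determinant one. The $\alpha_j$ have the same form in both frames, so all diagonal entries of $\gamma$ are equal, and they have modulus one. Hence $H_p^{1/2}\gamma H_p^{-1/2}=\gamma_{11}+O(y)$, and
\[
\tr H^{-1}H'=|U'H_p^{1/2}\gamma^{-1}H_p^{-1/2}U^{-1}|^2\longrightarrow n .\qedhere
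\]
\end{proof}

\subsection{The data at $y=\infty$}

\begin{proposition}\label{infty}
Let $H$ be a solution with $\liminf\|\phi_1\|/y=0$. Then $(\ME,\vp)$ is semistable, and there is a weighted flag $\MF$ such that, for all $\ep>0$ and $y\ge1$,
\begin{equation}\label{growth}
|v|_y\le C_\ep e^{(w_m+\ep)y}|v|_1\quad(v\in\MF_m),\qquad
|v^*|_y\le C_\ep e^{(-w_m+\ep)y}|v^*|_1\quad(v^*\in\MF_{m-1}^\circ).
\end{equation}
Here $\MF_{m-1}^\circ\subset\ME^*$ is the annihilator. The boundedness and convergence assertions of Theorem \ref{KH} hold.
\end{proposition}

Pairing $v$ with $v^*$ shows that \eqref{growth} characterizes $\MF$ in the way stated in Theorem \ref{KH}.

\begin{proof}
\emph{Step 1: compactness.} Lemma \ref{convex} bounds $\xi$. We bound $\vp$ as in Simpson's main estimate. Its characteristic polynomial does not depend on $y$, and a nonzero nilpotent matrix is not normal. Therefore $|[\vp,\vp^*]|\ge c|\vp|^2-C$. Now \eqref{W} gives $\Delta|\psi|^2\ge c|\psi|^4-C$. Comparison with $C'(\frac14-(y-y_0)^2)^{-2}$ on $\{|y-y_0|<\frac12\}$ bounds $\psi$ for $y\ge1$.

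Integrating \eqref{W} against $\Phi$ times a cutoff bounds $\na\Phi$ in $L^2$ on slabs of unit length. The equations then bound $F_A$ in $L^2$ on these slabs. As the dimension is three, Uhlenbeck's theorem \cite{Uh} and elliptic regularity show that any sequence of translates to infinity subconverges smoothly modulo gauge. By Lemma \ref{convex}, each limit has $\na\xi=0$ and $[\vp,\xi]=0$. It is therefore a $y$-independent solution of Hitchin's equation, and so
\begin{equation}\label{decay}
|\na\xi|+|[\vp,\xi]|+|F_H+[\vp,\vp^*]|\to0\quad\text{uniformly as }y\to\infty .
\end{equation}
For an invariant subbundle $W$, the Chern--Weil formula gives $\deg W\le C\sup_\Si|F_H+[\vp,\vp^*]|$ at every height. Hence $(\ME,\vp)$ is semistable.

\emph{Step 2: the weights.} Let $t_k(y)=\int_\Si\tr\xi^k$. By \eqref{W} and the bound on $\xi$, we have $|t_k''|\le C(\|\na\xi\|^2+\|[\psi,\xi]\|^2)$. So $\int_1^\infty y|t_k''|\,dy<\infty$. As $t_k$ is bounded, $t_k'\to0$, $t'_k$ is integrable, and $t_k$ converges. All the limits of Step 1 thus have the same eigenvalues of $\xi$, with multiplicity. Call the distinct ones $w_1<\dots<w_q$. The eigenvalues of $\xi$ converge to them uniformly, and their sum with multiplicity is zero.

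\emph{Step 3: the flag.} Fix $m<q$. For large $y$, let $\Pi$ be the spectral projection of $\xi$ for the eigenvalues near $w_1,\dots,w_m$, and let $S_y\subset\ME$ be its image. By \eqref{decay}, $|\na\Pi|+|[\vp,\Pi]|\to0$. For $v\in\ME$ put $v_-=\Pi v$ and $v_+=v-v_-$. Since $\na_yv=\xi v$, there is a function $\eta(y)\to0$ with
\[
|v_-|'\le(w_m+\eta)|v_-|+\eta|v|,\qquad|v_+|'\ge(w_{m+1}-\eta)|v_+|-\eta|v| .
\]
Given $\kappa>0$, for $y\ge y_\kappa$ the ratio $|v_+|/|v_-|$ is therefore strictly increasing whenever it equals $\kappa$. A vector in $S_T$ must then satisfy $|v_+|\le\kappa|v_-|$ on all of $[y_\kappa,T]$. For small $\kappa$ and large $y$ this gives $(\log|v|)'\le w_m+\ep$. The same argument applies to $\ME^*$. So for $y_\ep\le y\le t\le T$,
\begin{equation}\label{ST}
|v|_t\le e^{(w_m+\ep)(t-y)}|v|_y\quad(v\in S_T),\qquad|v^*|_t\le e^{(-w_{m+1}+\ep)(t-y)}|v^*|_y\quad(v^*\in S_T^\circ).
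\end{equation}
In particular, every $\beta\in\mathrm{Hom}(S_T,\ME/S_T)$ satisfies
\[
|\beta|_y\le e^{-(w_{m+1}-w_m-2\ep)(T-y)}|\beta|_T .
\]
Apply this, with $\ep$ small and $y$ fixed, to $\pa_TS_T$, to $\bar\pa S_T$ and to the map induced by $\vp$. All three are bounded in $|\cdot|_T$, so they decay exponentially in the fixed metric. Thus $S_T$ converges uniformly to a $\vp$-invariant subbundle $\MF_m$, which is holomorphic by Lemma \ref{hol}.

These subbundles are nested, and \eqref{ST} gives \eqref{growth} in the limit. (The two remaining cases, $v\in\MF_q$ and $v^*\in\MF_0^\circ$, are immediate from Step 2.) The cone condition also passes to the limit, so the $H(y)$-angle between $\MF_m$ and $S_y$ tends to zero uniformly. Topologically, $\MF_m$ is therefore a sum of eigenbundles of $\xi$ in a limit from Step 1. These eigenbundles solve Hitchin's equation, so $\deg\MF_m=0$.

\emph{Step 4: the limit.} Refine $\MF$ to a Jordan--H\"older filtration $(W_l)$, with stable quotients $Q_l$ of degree zero. Let $\ME_\infty$ be the limit of the slices along a sequence $y_\nu\to\infty$. The inclusion $\det W_l\to\Lambda^{\rk W_l}\ME$ is a morphism of Higgs bundles. Give its source a flat metric and its target the metric $H(y_\nu)$, and normalize it in $L^2$. By elliptic estimates it subconverges smoothly to a nonzero morphism. This limit is parallel, hence nowhere zero.

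Thus $W_l$ converges smoothly to a parallel subbundle $W_l^\infty$, invariant under $\vp$ and $\vp^*$. In the same way, the normalized identity maps of $Q_l$ subconverge to a nonzero morphism $Q_l\to W_l^\infty/W_{l-1}^\infty$. This is an isomorphism, because $Q_l$ is stable and the target is polystable of the same rank and degree. By Step 3, $\MF_m$ converges to the sum of the first $m$ eigenbundles of $\xi$. So the $w_m$-eigenbundle is the sum of the Jordan--H\"older factors of $\MF_m/\MF_{m-1}$. This determines the limit up to unitary isomorphism, independently of the sequence.
\end{proof}

\subsection{Uniqueness}
Propositions \ref{zero} and \ref{infty} assign an element of $\MT_D$ to each solution. Suppose that $H$ and $H'$ give the same quadruple. Locally, write the identity of $\ME$ as $\sum e_j\otimes e_j^*$, using a frame adapted to $\MF$. Estimate $e_j$ in $H'$ and $e_j^*$ in $H$ by \eqref{growth}. This gives $\tr H^{-1}H'\le C_\ep e^{4\ep y}$ for every $\ep>0$, so $\delta(H,H')=o(y)$ at infinity.

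By (F1), $\delta(H,H')$ is subharmonic, and by Proposition \ref{zero} it tends to zero at $y=0$. The maximum principle gives $\delta\le\ep y$ for every $\ep>0$. Hence $H=H'$.

\subsection{Existence}
Fix $(\ME,\vp,L,\MF)\in\MT_D$. We first construct an approximate solution $H_0$ with
\begin{equation}\label{err}
|\Omega(H_0)|\le\frac{C}{y(1+y)} .
\end{equation}

\emph{Small $y$.} Choose a smooth splitting $\ME=\bigoplus L_j$ of the flag $(V_j)$ which is holomorphic near each $p_i$. Near any $p$, the $L_j$ have holomorphic frames $e_j$ with $e_1\wedge\dots\wedge e_n=1$ and $\alpha_je_j=\frac12z^{k_j}e_{j+1}dz$. Using these frames we regard $H_p$ as a metric on $\ME$.

For $p\notin\{p_i\}$, the metrics $H_p$ fit together to a single metric $\hat H$. Indeed, each is the unique diagonal metric of determinant one for which the $y|\alpha_j|$ take certain fixed constant values. On a punctured disc about $p_i$, \eqref{model} shows that $H_{p_i}=\hat He^{yc}$, with $c$ diagonal, trace-free and smooth up to $y=0$. Cutting off $c$ in an annulus gives a metric $H_0$ for $y\le1$. Near every point $p$ it has the form $H_pe^{yc}$ with $c$ smooth, and $c=0$ near the $p_i$.

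By \eqref{toda}, the value of $\Omega$ for the pair $(\vp_p,H_p)$ is
\[
\tfrac12(1-\lambda^{-2})\Delta_z\log\diag(h_j)+O(1)=O(1/R),
\]
where $\Delta_z$ is the flat Laplacian in $z$. The true data differ from this pair in three ways:
\begin{itemize}
\item by the factor $e^{yc}$;
\item by a strictly upper triangular term in $\bar\pa$, supported away from the $p_i$, of $H_0$-norm $O(y)$;
\item by an upper triangular term in $\vp$, of $H_0$-norm $O(1)$.
\end{itemize}
Since $\tilde\vp_p=O(1/y)$, each changes $\Omega$ by $O(1/y)$. Moreover, in the unitary frame, the fields of $H_0$ differ from $(A^p,\Phi^p)$ by $O(1)$, and the model fields are $O(1/y)$. Both bounds persist under $y\na$.

\emph{Large $y$.} Refine $\MF$ to a Jordan--H\"older filtration with quotients $Q_l$, and split it smoothly. Let $\hat w_l$ be the weight of the step of $\MF$ to which $Q_l$ belongs. Choose solutions $H_l$ of Hitchin's equation on $Q_l$. The metric $\prod\det H_l$ on $\det\ME$ is flat, so after rescaling it equals one. Choose $c_l$ with $c_{l+1}-c_l=2$ and $\sum c_l\rk Q_l=0$. For $y\ge2$ put
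\[
H_0=\bigoplus_l e^{2\hat w_ly}\,y^{2c_l}H_l .
\]
The off-diagonal terms of $\bar\pa$ and $\vp$ map $Q_l$ to $Q_{l'}$ with $l'<l$. They are therefore $O(y^{-2})$ in $H_0$-norm, as are their derivatives along $\Si$. The last term of \eqref{Omega} contributes $c_l/y^2$. Interpolating arbitrarily on $1\le y\le2$, we obtain \eqref{err}.

\emph{Exhaustion.} Use (F2) to solve $\Omega(H_T)=0$ on $\Si\times[1/T,T]$ with the boundary values of $H_0$. The positive function
\[
\Theta(y)=(1+y)\log(1+y)-y\log y
\]
satisfies $\Theta''=-1/(y(1+y))$. By (F1) and the maximum principle, $\delta(H_0,H_T)\le C\Theta$, with $C$ independent of $T$. By (F3), a subsequence converges to a solution $H=H_0e^s$, and
\begin{equation}\label{s}
|s|\le Cy^{1/3}\quad(y\le1),\qquad|s|\le C\log(2+y)\quad(y\ge1).
\end{equation}

For $y\le1$, apply (F3) on balls of radius comparable to $y$, rescaled to unit size. This bounds every $(y\na)^ks$. Interpolation with \eqref{s} improves the bounds to $|(y\na)^ks|\le C_ky^{1/6}$. After applying $e^{s/2}$, the fields of $H$ thus differ from those of $H_0$ by $O(y^{-5/6})$. So (N1) holds.

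To bound $\phi_1$, compare $H$ with its translate by $t>0$. The function $\delta(H(y),H(y+t))$ is subharmonic, and it is $O(\log y)$ at infinity by \eqref{s}. Its supremum over $\{y\ge1\}$ is therefore attained at $y=1$. Dividing by $t^2$ and letting $t\to0$ gives $\sup_{y\ge1}|\xi|=\sup_{y=1}|\xi|$.

Finally, \eqref{s} shows that vectors have the same decay rates at $y=0$, and the same exponential growth rates at infinity, for $H$ as for $H_0$. So the data of $H$ are the given $L$ and $\MF$. This proves Theorem \ref{KH}. \qed

\section{A Weitzenb\"ock Identity and $S^1$-invariance}

\begin{theorem}\label{inv}
A solution of the KW equations on $M$ which satisfies (N2) and \eqref{sub} is invariant.
\end{theorem}

By Lemma \ref{convex}, $\|\phi_y\|$ is nonincreasing. By (N2), it tends to zero as $y\to0$. So $\phi_y=0$, and \eqref{comp} holds. Define
\[
P(y)=\int_{Y\times\{y\}}\langle*B_1,\psi\rangle .
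\]

\subsection{The identity}
The first assertion below is the Weitzenb\"ock identity of \cite{HM3}, written on a single slice.

\begin{lemma}\label{P}
We have $P'=\|B_1\|^2+\|F_{y1}\|^2+\|\na_1\psi\|^2+\|\na_1\phi_1\|^2$, and $P\ge0$.
\end{lemma}
\begin{proof}
The Bianchi identity gives $\na_yB_1=\na_1B_y-d_AF_{y1}$. Using \eqref{comp} and integrating by parts on $Y$,
\begin{align*}
\int\langle*B_1,\na_y\psi\rangle&=\|B_1\|^2-\int\langle B_1,[\phi_1,\psi]\rangle,\\
-\int\langle*d_AF_{y1},\psi\rangle&=\int\langle F_{y1},*d_A\psi\rangle=\|F_{y1}\|^2,\\
\int\langle*\na_1B_y,\psi\rangle&=\int\langle\na_1\psi-d_A\phi_1,\na_1\psi\rangle
=\|\na_1\psi\|^2+\|\na_1\phi_1\|^2+\int\langle B_1,[\phi_1,\psi]\rangle .
\end{align*}
The last step uses $\na_1d_A\phi_1=d_A\na_1\phi_1+[B_1,\phi_1]$. The sum of the three lines is $P'$.

Near $y=0$, in the notation of (N2), we have $B_1=\na_1^0a_\Si-d_Aa_1$ and $F_{y1}=\na_ya_1-\na_1^0a_y$. Integrating by parts, and using $\na_1^0\Phi^0=0$ and $*d_A\psi=F_{y1}$, we get
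\[
P=\int\langle*\na_1^0a_\Si,b_\Si\rangle-\int\langle a_1,\na^0_1a_y\rangle+\frac12\frac d{dy}\|a_1\|^2=o(1)+\frac12\frac d{dy}\|a_1\|^2 .
\]
The function $P$ is nondecreasing. If it were negative somewhere, then $\|a_1\|^2$ would be strictly decreasing near $y=0$. This is impossible, since $\|a_1\|^2\ge0$ and $\|a_1\|^2\to0$ as $y\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{inv}}
If $P\equiv0$, then Lemma \ref{P} shows that the solution is invariant. Otherwise $P\ge P_0>0$ for large $y$, and we work in that range. Put $\nu=\|\psi\|>0$ and $m=\|[\phi_1,\psi]\|$. The second equation of \eqref{comp}, the inequality $P\le\|B_1\|\nu$, and Lemma \ref{convex} give respectively
\begin{equation}\label{ode}
|\nu'-P/\nu|\le m,\qquad P'\ge P^2/\nu^2,\qquad\int^\infty y\,m^2\,dy<\infty .
\end{equation}

By Cauchy--Schwarz, $\int_{y/2}^ym\le C$. Since $\nu'\ge-m$, we have $\nu\le\nu(y)+C$ on $[y/2,y]$. Integrating $\nu'\ge P_0/\nu-m$ over this interval gives $(\nu(y)+C)^2\ge P_0y/2$. Hence $\nu\ge c\sqrt y$ for large $y$, and
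\[
\int^\infty\frac m\nu\,dy\le C\Big(\int^\infty ym^2\,dy\Big)^{1/2}\Big(\int^\infty y^{-2}dy\Big)^{1/2}<\infty .
\]
On the other hand, \eqref{ode} gives
\[
\Big(\log\frac P\nu\Big)'\ge\frac P{\nu^2}-\frac1\nu\Big(\frac P\nu+m\Big)=-\frac m\nu .
\]
So $P/\nu\ge c_0>0$, and $\nu'\ge c_0-m$. Since $\int^ym=O(\sqrt{\log y})$, it follows that $\nu\ge c_0y/2$ for large $y$. This contradicts \eqref{sub}. \qed

\section{Classification}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{inv}, a solution in $\MM_D$ is invariant. It is therefore the mapping torus of its restriction to $\{x_1=0\}$, glued by the holonomy of $A$. Theorem \ref{KH} applies to this restriction.

The holonomy is an automorphism of $(\ME,\vp)$ which preserves $L$. It acts on $L$ by a constant. Since $L$ is cyclic, it acts on all of $\ME$ by the same constant $\zeta\in\ZZ_n$. Conversely, any $\zeta$ and any solution from Theorem \ref{KH} give an element of $\MM_D$. This proves i) and ii). Part iii) follows from Theorem \ref{KH}, because $A+i\Phi$ equals $A+\vp+\vp^*$ along $\Si$ and $A_1+\xi$ along $S^1$.

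For iv), let $\Si$ have curvature $-1$. Take $\ME=K^{1/2}\oplus K^{-1/2}$, $\vp=\frac12E_{21}dz$ and $H=\diag(\lambda^{-1}e^{-u(y)},\lambda e^{u(y)})$. Then \eqref{Omega} becomes $u''=e^{2u}-1$. For each $c>0$, the relation
\[
y=\int_u^\infty(e^{2t}-2t-1+c)^{-1/2}\,dt
\]
defines a solution on all of $\RP$. As $y\to0$ it satisfies $u=-\log y+O(y^2\log y)$, with corresponding bounds on derivatives, so (N1) holds. As $y\to\infty$ we have $u'\sim-y$ and $|\vp|\to0$. Thus $|\Phi|/y$ has a finite nonzero limit. \qed

It remains to describe $\MT_D$. By \eqref{ord}, any element satisfies
\begin{equation}\label{det}
L^n\otimes\MO\Big(\sum_{i,j}(n-j)k_j^ip_i\Big)\cong K^{n(n-1)/2}.
\end{equation}
Taking degrees gives $n\mid d(D)$. If $D=\emptyset$, then $s,\vp s,\dots,\vp^{n-1}s$ identify $\ME$ with $\bigoplus_{j=0}^{n-1}L\otimes K^{-j}$, and $\vp$ with a companion matrix. The triple $(\ME,\vp,L)$ is then equivalent to the characteristic polynomial $\chi$ of $\vp$ together with one of the $n^{2g}$ solutions $L$ of \eqref{det}.

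\subsection{Case 1: $\Si=S^2$}
Since $\deg K<0$, the sum of the summands of $\ME$ of largest degree is $\vp$-invariant. Semistability forces $\ME$ to be trivial, and then $\vp=0$. So no line subbundle is cyclic. This proves Theorem \ref{noknot}(i) and completes the proof of Theorem \ref{knot}(i).

\subsection{Case 2: $\Si=T^2$}
Trivialize $K$, so that $\chi$ has constant coefficients. If $D=\emptyset$, then $\ME=L\otimes\CC[x]/(\chi)$, which is semistable. Its degree zero subbundles are constant, and the invariant ones correspond to monic divisors of $\chi$. A weighted flag therefore amounts to attaching a real number to each root of $\chi$, counted with multiplicity. The result is an unordered $n$-tuple in $\RR\times\CC$ with sum zero. This proves Theorem \ref{noknot}(ii).

Now let $n=2$, and regard $D$ as the divisor of $f_2$. Suppose first that $\det\vp\ne0$. Then $\ME=N\oplus N^{-1}$ is the sum of the eigenbundles, and $\deg N=0$ by semistability. The two components of $L\to\ME$ have disjoint divisors $D_1,D_2$ of equal degree, and $D=D_1+D_2$. Conversely, given such $D_1$ and $D_2$, choose $L$ with $L^2=\MO(-D)$. Then take $\ME=L(D_1)\oplus L(D_2)$ and $\vp=\diag(1,-1)$.

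Suppose next that $\det\vp=0$, and let $N=\ker\vp$. The Higgs field induces a nonzero map $N^{-1}=\ME/N\to N$. This is an isomorphism, because $\deg N\le0$. Hence $D$ is twice the divisor of $L\to\ME/N$.

Conversely, let $D=2D'$, and choose germs $\eta_i$ with poles of order $k^i_1/2$ at $p_i$. Let $\ME\subset\MO(D')\oplus\MO$ be the sheaf of pairs $(u,v)$ for which $u-\eta_iv$ is holomorphic at each $p_i$. It is an extension of $\MO$ by $\MO$, hence semistable. Put $\vp(u,v)=(v,0)$ and $L=\{u=0\}$. Near $p_i$ the line $L$ is generated by $(0,\eta_i^{-1})$, so $f_2=-\eta_i^{-2}$ has the required order. This proves Theorem \ref{knot}(ii).

\subsection{Case 3: $g>1$}
If $D=\emptyset$, the Higgs bundles described after \eqref{det} form the Hitchin sections. They are stable \cite{Hit92}, so the flag is trivial. This proves Theorem \ref{noknot}(iii).

For general $D$ we use the spectral correspondence \cite{BNR}, as in \cite{DDX}. Let $\pi:S\to\Si$ be a smooth spectral curve, unramified over the $p_i$. One example is $x^n=q_n$, for generic $q_n\in H^0(K^n)$. The Higgs bundles with spectral curve $S$ are the direct images of line bundles on $S$, and all of them are stable. A nonzero map $L\to\ME$ is equivalent to an effective divisor $\tilde D$ on $S$ with $\ME=\pi_*(\pi^*L(\tilde D))$.

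The section $f_n$ is nonzero at $p$ exactly when $\tilde D$ misses $\pi^{-1}(p)$. Let $m_1\le\dots\le m_n$ be the multiplicities of $\tilde D$ over $p_i$. Near $p_i$, diagonalize $\vp$. The components of $f_j$ are then products of $j$ components of $s$ with nonvanishing Vandermonde determinants. So $\mathrm{ord}_{p_i}f_j=m_1+\dots+m_j$.

By \eqref{ord}, $L$ is a subbundle with data set $D$ if and only if $\tilde D$ lies over the $p_i$ and satisfies $m_1=0$ and $m_{j+1}-m_j=k_j^i$ there. This leaves $\prod_iN(\nk_i)$ divisors. For each of them, $\det\ME$ is trivial exactly when \eqref{det} holds, and \eqref{det} has $n^{2g}$ solutions $L$ when $n\mid d(D)$. Together with the $n$ choices of $\zeta$, this proves Theorem \ref{knot}(iii).

\subsection{Examples}
We finish with Theorem \ref{knot}(iv). Let $g\ge1$ and $0\ne\omega\in H^0(K)$. Choose disjoint effective divisors $D_1,D_2$ of the same positive degree, and $L$ with $L^2=\MO(-D_1-D_2)$. Then
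\[
\ME=L(D_1)\oplus L(D_2),\qquad\vp=\diag(\omega,-\omega)
\]
is strictly polystable. The diagonal copy of $L$ has data set $\mathrm{div}\,\omega+D_1+D_2$. The weighted flags give a family of solutions parametrized by $\RR$, all with reducible limit.

Now let $g>1$, and take the stable Higgs bundle $\ME=K^{1/2}\oplus K^{-1/2}$, $\vp=\frac12E_{21}dz$. Let $D'$ be an effective divisor of degree at least $4g-2$, with canonical section $1_{D'}$. Then $K^{-1}(D')$ has no base points, so a generic $Q\in H^0(K^{-1}(D'))$ has no zeros on $D'$. For such $Q$, the pair $(1_{D'},Q)$ embeds $K^{1/2}(-D')$ as a subbundle of $\ME$ with data set $2D'$. Distinct $Q$ give distinct subbundles, and the only automorphisms of $(\ME,\vp)$ of determinant one are $\pm1$. We obtain uncountably many solutions with the same knots and the same irreducible limit. \qed

\begin{thebibliography}{99}
\bibitem{BS} S. Bando and Y.-T. Siu, \emph{Stable sheaves and Einstein--Hermitian metrics}, in Geometry and Analysis on Complex Manifolds, World Scientific, 1994, 39--50.
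\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.
\bibitem{Biq} O. Biquard, \emph{Sur les \'equations de Nahm et la structure de Poisson des alg\`ebres de Lie semi-simples complexes}, Math. Ann. 304 (1996), 253--276.
\bibitem{Dim} P. Dimakis, \emph{The moduli space of solutions to the extended Bogomolny equations on $\Si\times\RR_+$}, arXiv:2401.10999.
\bibitem{DDX} P. Dimakis, D. Dinh and S. Xu, \emph{Lagrangian correspondences for moduli spaces of Higgs bundles and holomorphic connections}, arXiv:2604.14127.
\bibitem{Don} S. K. Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. 8 (1992), 89--122.
\bibitem{GW} D. Gaiotto and E. Witten, \emph{Knot invariants from four-dimensional gauge theory}, Adv. Theor. Math. Phys. 16 (2012), 935--1086.
\bibitem{HM1} S. He and R. Mazzeo, \emph{The extended Bogomolny equations and generalized Nahm pole boundary condition}, Geom. Topol. 23 (2019), 2475--2517.
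\bibitem{HM2} S. He and R. Mazzeo, \emph{The extended Bogomolny equations with generalized Nahm pole boundary conditions, II}, Duke Math. J. 169 (2020); arXiv:1806.06314.
\bibitem{HM3} S. He and R. Mazzeo, \emph{Classification of Nahm pole solutions of the Kapustin--Witten equations on $S^1\times\Si\times\RP$}, arXiv:1901.00274.
\bibitem{Hit87} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987), 59--126.
\bibitem{Hit92} N. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992), 449--473.
\bibitem{JW} A. Jacob and T. Walpuski, \emph{Hermitian Yang--Mills metrics on reflexive sheaves over asymptotically cylindrical K\"ahler manifolds}, Comm. Partial Differential Equations 43 (2018).
\bibitem{KW} A. Kapustin and E. Witten, \emph{Electric-magnetic duality and the geometric Langlands program}, Commun. Number Theory Phys. 1 (2007), 1--236.
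\bibitem{Kr} P. B. Kronheimer, \emph{A hyper-K\"ahlerian structure on coadjoint orbits of a semisimple complex group}, J. London Math. Soc. 42 (1990), 193--208.
\bibitem{MW1} R. Mazzeo and E. Witten, \emph{The Nahm pole boundary condition}, Contemp. Math. 621 (2014), 171--226.
\bibitem{MW2} R. Mazzeo and E. Witten, \emph{The KW equations and the Nahm pole boundary condition with knots}, Comm. Anal. Geom. 28 (2020); arXiv:1712.00835.
\bibitem{Mik} V. Mikhaylov, \emph{On the solutions of generalized Bogomolny equations}, J. High Energy Phys. 2012, no. 5, 112.
\bibitem{Moc} T. Mochizuki, \emph{Kobayashi--Hitchin correspondence for analytically stable bundles}, arXiv:1712.08978.
\bibitem{S88} C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.
\bibitem{S92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.
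\bibitem{Sun} W. Sun, \emph{The extended Bogomolny equations on $\RR^2\times\RP$ with real symmetry breaking}, arXiv:2306.09577.
\bibitem{Tau} C. H. Taubes, \emph{Compactness theorems for $SL(2;\CC)$ generalizations of the 4-dimensional anti-self dual equations}, arXiv:1307.6447.
\bibitem{Uh} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982), 31--42.
\bibitem{W} E. Witten, \emph{Fivebranes and knots}, Quantum Topol. 3 (2012), 1--137.
\bibitem{ZZZ} C. Zhang, P. Zhang and X. Zhang, \emph{Higgs bundles over non-compact Gauduchon manifolds}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1804.08994.
\end{thebibliography}
\end{document}
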